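\documentclass[12pt,notitlepage,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon^{\ast}}

\begin{document}

\title{\textbf{Cumulative profiles and a short proof of approximate
weightedness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einy and Haimanko (2026) proved that simple games with a complete coalitional
($C$-)desirability relation are approximately weighted. If such a game has $d$
player classes, the smallest of size $n_{\min}$, then its loss-win-excess
threshold satisfies $-1/n_{\min}\leq \eps \leq (\log_2 d+2)/n_{\min}$. We give
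a short proof that needs only the minimax theorem and elementary convexity. We
describe a coalition by how many members it has in the top $k$ classes, for
each $k$, and round these counts one at a time.

The argument also removes the logarithm: $\eps<2/n_{\min}$ in every
$C$-complete game, however many classes it has.

\emph{JEL Classification Numbers}: C71, D72.
\end{abstract}

\section{Introduction}

\subsection{The background}

In a weighted majority game, any two coalitions can be compared by the
desirability relation of Lapidot (1968). This property, called
$C$-\emph{completeness}, does not characterize weighted games: see Einy (1985)
and Taylor and Zwicker (1995) for finite counterexamples. With a nonatomic
continuum of players and suitable continuity it does characterize them, by a
theorem of Einy and Neyman (1990).

Einy and Haimanko (2026), henceforth EH, found a finite counterpart of that
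theorem. They measure the distance from weightedness by the
\emph{loss-win-excess threshold} $\eps$. This is the largest amount by which a
losing coalition outweighs a winning one, when weights summing to $1$ are
chosen to make that amount as small as possible. Their main result (EH, Theorem
10) concerns a $C$-complete game with $d$ classes of equally desirable players,
the smallest of size $n_{\min}$, and states that
\begin{equation}
-1/n_{\min}\ \leq\ \eps\ \leq\ (\log_2 d+2)/n_{\min}.  \label{EH}
\end{equation}

\subsection{Cumulative profiles and the main results}

We give a simpler proof of (\ref{EH}), which yields the stronger upper bound
$(2-1/d)/n_{\min}$. As a consequence, $\eps=O(1/n_{\min})$ with no condition on
the number of classes.

The proof records, for each $k$, how many members a coalition has in the $k$
most desirable classes taken together. By $C$-completeness, two winning
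coalitions can be averaged into a winning one with an error of at most $1/2$ in
each of these counts, and so can two losing ones. A plain induction extends
this to arbitrary convex combinations, with an error of at most $k$ in the
$k$-th count. This crude estimate is enough, because the $k$-th count is taken
over at least $kn_{\min}$ players.

\subsection{Earlier approaches}

The overall plan is that of EH, and goes back to Einy and Neyman (1990): obtain
a form of midpoint convexity, pass to convex hulls, and apply duality. EH count
members in each class separately. They describe the automorphisms of the game
and symmetrize the weights (their Propositions 5 and 9), transfer the $2$-trade
robustness of Taylor and Zwicker (1992) from coalitions to count vectors
(Proposition 6), and derive two midpoint lemmas (Lemmas 11 and 12). To reach
the convex hull they invoke the sharp estimate for approximately convex sets of
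Dilworth et al.\ (1999, Theorem 1), which is the source of $\log_2 d$. Theirs
is the only earlier proof of (\ref{EH}) that we know of.

Here no symmetrization is needed, a single construction on coalitions gives the
midpoint property, and the estimate of Dilworth et al.\ is not used. Three of
our ingredients are known, and we prove them for completeness. Proposition
\ref{prop:mono} is the classical monotonicity of complete games with respect to
partial sums (see Carreras and Freixas (1996)). The incomparability argument
that ends the proof of Lemma \ref{lem:mid} is the one in EH's Proposition 4.
Lemma \ref{lem:seg} is a standard one-dimensional fact about approximate
convexity (cf.\ Ng and Nikodem (1993)), and the argument we give for it appears
in the proof of Theorem 2.3 of Dilworth et al.\ (1999). Our contribution is the
coordinate-by-coordinate rounding of Lemma \ref{lem:round}, together with the
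observation that cumulative counts absorb its growing errors.

\subsection{This paper's structure}

Section \ref{sec:prelim} contains the definitions. Section \ref{sec:main}
states the bounds, derives the upper one from three lemmas, and draws the
asymptotic conclusion. Section \ref{sec:concl} raises two questions. The
auxiliary statements and the lower bound are proved in the Appendix.

\section{Preliminaries and basic notions}
\label{sec:prelim}

\subsection{Simple games and desirability relations}

Let $N$ be a finite set of players. A \emph{(simple) game} $G=(N,\W)$ is given
by a family $\W\subseteq 2^N$ of \emph{winning} coalitions that contains $N$,
does not contain $\emptyset$, and is closed under taking supersets. The other
coalitions are \emph{losing}, and form the family $\Lo$.

\begin{definition}[\textbf{Desirability;} \emph{Isbell (1958), Lapidot (1968)}]
For coalitions $P$ and $Q$, write $P\succeq_C Q$ if
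\begin{equation*}
Q\cup R\in\W\ \Longrightarrow\ P\cup R\in\W
\qquad\text{for all } R\subseteq N\setminus(P\cup Q).
\end{equation*}
For players $i$ and $j$, write $i\succeq_I j$ if $\{i\}\succeq_C\{j\}$. The
game is $C$-\emph{complete} if any two coalitions are $\succeq_C$-comparable.
\end{definition}

\subsection{Player classes and cumulative profiles}

From now on $G$ is $C$-complete. The relation $\succeq_I$ is transitive in
every game, so here it is a total preorder. Its equivalence classes
$N_1,\dots,N_d$, listed from the most desirable to the least, are the
\emph{player classes}. Put $n_t=|N_t|$, $n_{\min}=\min_t n_t$, and
$M_k=N_1\cup\dots\cup N_k$. The \emph{cumulative profile} of a coalition $A$ is
\begin{equation*}
c(A)=\bigl(|A\cap M_1|,\dots,|A\cap M_d|\bigr)\in\mathbb{Z}^d .
\end{equation*}
Its $k$-th coordinate is written $c_k(A)$, and $c(\W)$, $c(\Lo)$ are the sets
of cumulative profiles of winning and of losing coalitions.

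\begin{proposition}[\textbf{Monotonicity;} \emph{cf.\ Carreras and Freixas
(1996)}]
\label{prop:mono}
If $A\in\W$ and $c_k(A)\leq c_k(B)$ for all $k$, then $B\in\W$.
\end{proposition}

\subsection{The loss-win-excess threshold}

Let $\Delta(N)$ be the simplex of nonnegative weight vectors on $N$ with total
weight $1$, and let $w(A)=\sum_{i\in A}w_i$.

\begin{definition}[\textbf{Loss-win-excess threshold;} \emph{EH}]
The threshold of $G$ is
\begin{equation}
\eps(G)=\min_{w\in\Delta(N)}\ \max_{A\in\W,\,B\in\Lo}\ [\,w(B)-w(A)\,].
\label{eps}
\end{equation}
\end{definition}

Thus $\eps(G)$ is the value of a finite zero-sum game. The minimizer picks
$i\in N$, the maximizer picks $(A,B)\in\W\times\Lo$, and the payoff is
$\chi_B(i)-\chi_A(i)$, where $\chi$ denotes an indicator function. By the
minimax theorem of von Neumann (1928), the maximizer has a mixed strategy that
secures the value against every $i$. That is, there is a random pair
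$(\mathbf{A},\mathbf{B})$ with values in $\W\times\Lo$ such that
\begin{equation}
\Pr(i\in\mathbf{B})-\Pr(i\in\mathbf{A})\ \geq\ \eps(G)
\qquad\text{for every } i\in N.  \label{minimax}
\end{equation}

\section{The main results}
\label{sec:main}

\subsection{Bounds on the threshold}

\begin{theorem}[\textbf{Bounds without the logarithm}]
\label{thm:main}
Every $C$-complete game $G$ with $d$ player classes satisfies
\begin{equation}
-\frac{1}{n_{\min}}\ \leq\ \eps(G)\ \leq\
\max_{1\leq k\leq d}\frac{2k-1}{n_1+\dots+n_k}\ \leq\
\frac{2-1/d}{n_{\min}}.  \label{bounds}
\end{equation}
\end{theorem}

Since $2-1/d<2\leq\log_2 d+2$, the theorem implies (\ref{EH}) for every $d$.

\subsection{Proof of Theorem \ref{thm:main}}

Distances in $\mathbb{R}^d$ are measured in the norm $\|x\|=\max_k|x_k|$.

\subsubsection{Rounded midpoints}

A \emph{rounded midpoint} of $x,y\in\mathbb{Z}^d$ is any $u\in\mathbb{Z}^d$
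with $\|u-(x+y)/2\|\leq 1/2$. Call a finite set $S\subset\mathbb{Z}^d$
\emph{nearly convex} if it contains at least one rounded midpoint of any two of
its points.

\begin{lemma}[\textbf{Near convexity of the profile sets}]
\label{lem:mid}
The sets $c(\W)$ and $c(\Lo)$ are nearly convex.
\end{lemma}

\subsubsection{Rounding convex combinations}

The next two lemmas make no reference to games. The first deals with
combinations of two points. The second follows by applying the first once for
each coordinate.

\begin{lemma}[\textbf{Rounding on a segment}]
\label{lem:seg}
If $S$ is nearly convex and $x,y\in S$, then every point of the segment $[x,y]$
is within distance $1$ of a point of $S$.
\end{lemma}

\begin{lemma}[\textbf{Rounding one coordinate at a time}]
\label{lem:round}
If $S$ is nearly convex and $a\in\conv S$, then some $u\in S$ satisfies
$|u_k-a_k|\leq k$ for all $1\leq k\leq d$.
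\end{lemma}

\subsubsection{Conclusion of the proof}

Take $(\mathbf{A},\mathbf{B})$ as in (\ref{minimax}), and consider the expected
cumulative profiles $a=\mathbf{E}\,c(\mathbf{A})\in\conv c(\W)$ and
$b=\mathbf{E}\,c(\mathbf{B})\in\conv c(\Lo)$. Summing (\ref{minimax}) over
$i\in M_k$ gives
\begin{equation}
(n_1+\dots+n_k)\,\eps(G)\ \leq\ b_k-a_k\qquad\text{for every } k.
\label{sum}
\end{equation}
By Lemmas \ref{lem:mid} and \ref{lem:round}, there are $A\in\W$ and $B\in\Lo$
such that
\begin{equation}
c_k(A)\leq a_k+k\quad\text{and}\quad c_k(B)\geq b_k-k
\qquad\text{for every } k.  \label{rounded}
\end{equation}
As $A$ wins and $B$ loses, Proposition \ref{prop:mono} provides an index $k$
with $c_k(B)\leq c_k(A)-1$. For this index,
\begin{equation*}
(n_1+\dots+n_k)\,\eps(G)\overset{(\ref{sum})}{\leq} b_k-a_k
\overset{(\ref{rounded})}{\leq} c_k(B)-c_k(A)+2k\ \leq\ 2k-1 .
\end{equation*}
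This is the middle inequality in (\ref{bounds}). The last one holds because
$n_1+\dots+n_k\geq kn_{\min}$ and $2-1/k\leq 2-1/d$. The lower bound is proved
in Section \ref{sec:lower}. \qed

\subsection{Asymptotics with any number of classes}

EH (Theorem 14) show that $\eps\to 0$ when $n_{\min}\to\infty$ and $d$ is
subexponential in $n_{\min}$, and that $\eps=O(1/n_{\min})$ when $d$ is
bounded. Both conditions on $d$ can be dropped.

\begin{theorem}[\textbf{Large classes suffice}]
\label{thm:asym}
Along any sequence of $C$-complete games in which $n_{\min}\to\infty$, the
threshold $\eps$ tends to $0$ and is $O(1/n_{\min})$.
\end{theorem}

\begin{proof}
By (\ref{bounds}), each game in the sequence has $|\eps|<2/n_{\min}$.
\end{proof}

The rate cannot be improved: EH (Proposition 18) construct three-class
$C$-complete games with $\eps=1/(47n_{\min})$ for every $n_{\min}\geq 5$.

\begin{remark}[\textbf{One large class}]
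\label{rem:top}
Theorem \ref{thm:main} also gives $\eps(G)\leq(2d-1)/n_1$. For a bounded number
of classes, approximate weightedness therefore requires only that the most
desirable class be large.
\end{remark}

\section{Concluding remarks}
\label{sec:concl}

The bound on $\eps$ reflects the ordering of the classes as well as approximate
convexity. Once the ordering is used, a rough convexity estimate suffices and
the number of classes drops out. We leave two questions open.

\subsection{What is the best constant?}

By Theorem \ref{thm:main} and the examples of EH, the supremum of
$n_{\min}\,\eps(G)$ over all $C$-complete games lies in $[1/47,\,2]$. We do not
know its value.

\subsection{Is the top class all that matters?}

The bound in Remark \ref{rem:top} grows with $d$. Is there an absolute constant
$K$ such that $\eps(G)\leq K/n_1$ in every $C$-complete game?

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:mono}}

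We use induction on $|A\setminus B|$. If $A\subseteq B$, then $B$ wins.
Otherwise let $i$ be a most desirable member of $A\setminus B$, say $i\in N_k$.
Since $c_k(A)\leq c_k(B)$, there is some $j\in M_k$ in $B\setminus A$. Then
$j\succeq_I i$, so $A'=(A\setminus\{i\})\cup\{j\}$ wins. For $t\geq k$ we have
$c_t(A')=c_t(A)\leq c_t(B)$. For $t<k$, the choice of $i$ gives
$A'\cap M_t\subseteq B$, so again $c_t(A')\leq c_t(B)$. As
$|A'\setminus B|<|A\setminus B|$, the induction hypothesis shows that $B$ wins.
\qed

\subsection{Proof of Lemma \ref{lem:mid}}

Let $X$ and $Y$ be both winning or both losing. List the players of the
symmetric difference $X\triangle Y$ class by class, starting with $N_1$. Deal
them alternately into two coalitions $U$ and $V$, and add $X\cap Y$ to both.
Then $c(U)+c(V)=c(X)+c(Y)$. Also $|c_k(U)-c_k(V)|\leq 1$ for each $k$, because
the listed players who belong to $M_k$ form an initial segment of the list.
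Hence $c(U)$ and $c(V)$ are both rounded midpoints of $c(X)$ and $c(Y)$.

It remains to show that $U$ or $V$ has the same status as $X$ and $Y$. Put
\begin{equation*}
P=X\setminus U=V\setminus Y,\quad Q=U\setminus X=Y\setminus V,\quad
R=X\cap U,\quad R'=Y\cap V.
\end{equation*}
The sets $R$ and $R'$ are disjoint from $P\cup Q$, and
\begin{equation*}
X=P\cup R,\qquad U=Q\cup R,\qquad Y=Q\cup R',\qquad V=P\cup R'.
\end{equation*}
If $U$ and $V$ both had the status opposite to that of $X$ and $Y$, then $R$
would refute one of the relations $P\succeq_C Q$, $Q\succeq_C P$, and $R'$
would refute the other. This is impossible in a $C$-complete game. \qed

\subsection{Proof of Lemma \ref{lem:seg}}

Let $z$ be a point of $[x,y]$ farthest from $S$, and let $\rho$ be its distance
from $S$. By symmetry, assume that $z$ lies in the half of the segment
containing $x$, so that $z=(x+z')/2$ for some $z'\in[x,y]$. Choose $u'\in S$
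with $\|u'-z'\|\leq\rho$, and a rounded midpoint $u\in S$ of $x$ and $u'$. Then
\begin{equation*}
\rho\ \leq\ \|u-z\|\ \leq\
\Bigl\|u-\frac{x+u'}{2}\Bigr\|+\frac{\|u'-z'\|}{2}\ \leq\
\frac12+\frac{\rho}{2},
\end{equation*}
and so $\rho\leq 1$. \qed

\subsection{Proof of Lemma \ref{lem:round}}

Put $S_0=S$ and $S_k=\{u\in S_{k-1}:|u_k-a_k|\leq k\}$ for $1\leq k\leq d$.
Each coordinate of a rounded midpoint of $x$ and $y$ lies weakly between the
corresponding coordinates of $x$ and $y$, so every $S_k$ is nearly convex. We
show by induction that
\begin{equation}
\conv S_k\ \text{ contains a point within distance } k \text{ of } a.
\label{ind}
\end{equation}
For $k=d$ this gives $S_d\neq\emptyset$, which is the lemma.

For $k=0$, take $a$ itself. Now let $k\geq 1$, and let $p\in\conv S_{k-1}$
satisfy $\|p-a\|\leq k-1$. Consider the probability vectors $\pi$ on $S_{k-1}$
with $\sum_x\pi_x x_k=p_k$. They form a polytope cut out of the nonnegative
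orthant by two linear equations, so each of its vertices has at most two
nonzero entries. A vector $\pi$ with $\sum_x\pi_x x=p$ belongs to this polytope
and is a convex combination of its vertices. Therefore $p$ is a convex
combination
\begin{equation*}
p=\sum_j\lambda_j z^j,
\end{equation*}
where each $z^j$ lies on a (possibly degenerate) segment with endpoints in
$S_{k-1}$ and has $z^j_k=p_k$.

By Lemma \ref{lem:seg} there are $u^j\in S_{k-1}$ with $\|u^j-z^j\|\leq 1$.
These points belong to $S_k$, since $|u^j_k-a_k|\leq 1+|p_k-a_k|\leq k$. Their
combination $\sum_j\lambda_j u^j$ is within distance $1$ of $p$, and hence
within distance $k$ of $a$. This proves (\ref{ind}). \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}
\label{sec:lower}

Fix any $w\in\Delta(N)$. Take a minimal winning coalition $A$ and a player
$i\in A$, say $i\in N_t$. Let $j$ be a player of least weight in $N_t$, so that
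$w_j\leq 1/n_t\leq 1/n_{\min}$. Interchanging the equally desirable players $i$
and $j$ preserves the status of every coalition, so we may assume that
$j\in A$. Then $B=A\setminus\{j\}$ loses, and
$w(B)-w(A)=-w_j\geq -1/n_{\min}$. Since $w$ was arbitrary, (\ref{eps}) gives
$\eps(G)\geq -1/n_{\min}$. \qed

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Carreras, F. and J. Freixas (1996). Complete simple games.
\emph{Mathematical Social Sciences} 32, 139--155.

\item Dilworth, S. J., R. Howard and J. W. Roberts (1999). Extremal
approximately convex functions and estimating the size of convex hulls.
\emph{Advances in Mathematics} 148, 1--43. Theorem numbers refer to
arXiv:math/9807107.

\item Einy, E. (1985). The desirability relation of simple games.
\emph{Mathematical Social Sciences} 10, 155--168.

\item Einy, E. and O. Haimanko (2026). Large player classes and approximately
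weighted voting. arXiv:2610.08968.

\item Einy, E. and A. Neyman (1990). On non-atomic weighted majority games.
\emph{Journal of Mathematical Economics} 19, 391--403.

\item Isbell, J. R. (1958). A class of simple games. \emph{Duke Mathematical
Journal} 25, 423--439.

\item Lapidot, E. (1968). \emph{Weighted majority games and symmetry groups of
games}. M.Sc.\ thesis (in Hebrew), Technion, Haifa.

\item Ng, C. T. and K. Nikodem (1993). On approximately convex functions.
\emph{Proceedings of the American Mathematical Society} 118, 103--108.

\item Taylor, A. D. and W. S. Zwicker (1992). A characterization of weighted
voting. \emph{Proceedings of the American Mathematical Society} 115,
1089--1094.

\item Taylor, A. D. and W. S. Zwicker (1995). Simple games and magic squares.
\emph{Journal of Combinatorial Theory, Series A} 71, 67--88.

\item von Neumann, J. (1928). Zur Theorie der Gesellschaftsspiele.
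\emph{Mathematische Annalen} 100, 295--320.
\end{list}

\end{document}
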